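# Categorical trisection invariants of 4-manifolds are finite gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meusburger, Mulevičius and Torzewska construct a 4-manifold invariant from three spherical fusion categories acting on a module category. They assume an indecomposability condition and a "stabilising" condition. We weaken the first, remove the second, and determine the form of the invariant: it is always the partition function of a bosonic or fermionic finite gauge theory. It therefore comes from a TQFT and cannot detect exotic smooth structures. Conversely, every twisted Dijkgraaf–Witten invariant arises in this way. The main tool is a characterisation of finite gauge theories among all 4-manifold invariants by a rank growth condition.

## 1. Introduction

Unless stated otherwise, 4-manifolds are smooth, closed, connected and oriented. The ground field is $\mathbb C$.

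### 1.1 Previous results

Chaidez, Cotler and Cui [CCC] defined 4-manifold invariants by evaluating trisection diagrams [GK] with Hopf triplets. Meusburger, Mulevičius and Torzewska [MMT] generalised this construction. Their input consists of spherical fusion categories $\mathcal A,\mathcal B,\mathcal C$, an indecomposable $(\mathcal C,\mathcal B)$-bimodule category $\mathcal M$ with a bimodule trace, and a pivotal functor $\Phi:\mathcal A\to\operatorname{End}_{(\mathcal C,\mathcal B)}(\mathcal M)$. It assigns a number $\operatorname{av}(T)$ to each trisection diagram $T$.

The input is called *stabilising* if there is $C_{st}\ne0$ such that the punctured genus 3 diagram of $S^4$, with simple boundary label $m$, evaluates to $C_{st}\dim m$. The main theorem [MMT, Theorem A] says that, under this hypothesis,
$$\tau(X)=\xi^{-g}\operatorname{av}(T),\qquad \xi^3=C_{st},\tag{1}$$
is a 4-manifold invariant. Here $T$ is a balanced genus $g$ diagram of $X$.

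Special cases of $\tau$ are the invariants of [CCC] and the Bärenz–Barrett invariants [BB] with modular target. Three questions are left open in [MMT]:

- Does $\tau$ come from a TQFT?
- Is it related to the Douglas–Reutter invariants [DR]?
- Can $\operatorname{av}$ be normalised for data in which the three colours play symmetric roles?

Since then, Mochida [Mo] has proved that the non-vanishing hypothesis holds for all semisimple Hopf triplets, which is the case $\mathcal M=\mathrm{Vec}$. Reutter [Re] showed that semisimple TQFTs cannot detect exotic smooth structures, but his theorem requires a TQFT and so does not apply directly to $\tau$.

### 1.2 New results

A *trisection datum* consists of spherical fusion categories $\mathcal C_1,\mathcal C_2,\mathcal C_3$ and an indecomposable finite semisimple module category $\mathcal M$ over $\mathcal D=\mathcal C_1\boxtimes\mathcal C_2\boxtimes\mathcal C_3$, with a module trace.

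Every input of [MMT] is a trisection datum, with $(\mathcal C_1,\mathcal C_2,\mathcal C_3)=(\mathcal A,\mathcal B^{rev},\mathcal C)$. Indeed, since $\Phi$ is pivotal, the bimodule trace is an $\mathcal A$-module trace [Sc, Cor. 4.6]. We no longer require $\mathcal M$ to be indecomposable over two of the three factors.

For a 4-manifold $X$, let $\Pi X$ be the fundamental group of its oriented frame bundle. A full rotation of the frame is a central element $z\in\Pi X$, with $z^2=1$ and $\Pi X/\langle z\rangle=\pi_1X$.

Let $G$ be a finite group with a central element, also written $z$, such that $z^2=1$. We allow $z=1$. A *$(G,z)$-structure* on an oriented manifold of dimension 4 or 5 is a principal $G$-bundle over its oriented frame bundle with holonomy $z$ around a full rotation. For $z=1$ this is a $G$-bundle on the manifold. For $z\neq1$ it is a $\mathrm{Spin}\times_{\mathbb Z/2}G$-structure. Isomorphism classes of structures on $X$ are the conjugacy classes in
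$$\operatorname{Str}(X)=\{\rho\in\operatorname{Hom}(\Pi X,G):\rho(z)=z\}.$$
Let $\Omega_4^{G,z}$ be the bordism group of 4-manifolds with such a structure. For a character $\Theta:\Omega^{G,z}_4\to\mathbb C^\times$ put
$$D_{G,z,\Theta}(X)=\sum_{\rho\in\operatorname{Str}(X)}\Theta[X,\rho].$$

If $z=1$, the bordism group is $\mathbb Z\oplus H_4(G;\mathbb Z)$, detected by the signature $\sigma$ and the fundamental class. Then $D_{G,1,\Theta}=\mu^{\sigma}\,\mathrm{DW}_{G,\omega}$ for some $\mu\in\mathbb C^\times$ and $\omega\in H^4(G;\mathbb C^\times)$, where
$$\mathrm{DW}_{G,\omega}(X)=\sum_{f:\pi_1X\to G}\langle f^*\omega,[X]\rangle$$
is the twisted Dijkgraaf–Witten invariant.

**Theorem 1.** *Fix any trisection datum.*

*(a) The stabilising condition holds, and (1) is a 4-manifold invariant.*

*(b) There are $(G,z,\Theta)$ as above and $\lambda\in\mathbb C^\times$ such that, for all $X$,*
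$$\tau(X)=\dim\mathcal M\cdot\lambda^{\chi(X)-2}\,D_{G,z,\Theta}(X).$$
*Here $\dim\mathcal M=\sum_m(\dim m)^2\neq0$. Moreover $|G|=\tau(S^1\times S^3)\,\tau(S^2\times S^2)/\tau(S^4)^2$, and $z=1$ if and only if $\tau(\mathbb{CP}^2)\ne0$.*

**Theorem 2.** *For every finite group $G$ and every $\omega\in H^4(G;\mathbb C^\times)$ there is an input in the sense of [MMT] with $\tau=c\,\lambda^{\chi}\,\mathrm{DW}_{G,\omega}$ for some $c,\lambda\in\mathbb C^\times$.*

**Corollary 3.**

*(a) Up to a non-zero constant, every $\tau$ is the partition function of an oriented 4-dimensional TQFT with values in super vector spaces.*

*(b) Every $\tau$ is invariant under stable diffeomorphism and under orientation-preserving homeomorphism.*

*(c) Up to factors $c\,\lambda^\chi\mu^\sigma$, the invariants $\tau$ with $\tau(\mathbb{CP}^2)\ne0$ are exactly the twisted Dijkgraaf–Witten invariants. These are the Douglas–Reutter invariants of the fusion 2-categories $2\mathrm{Vec}_G^\omega$.*

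The case $z\neq1$ also occurs (§7). We do not determine which characters $\Theta$ are realised in that case.

Theorem 1(b) rests on a general result. For a complex-valued diffeomorphism invariant $I$, we define in §3 the *connection rank* $r_k(I)$. It is the rank of the matrix of values of $I$ on pairs of manifolds glued along $k$ framed loops.

**Theorem 4.** *An invariant $I$ has the form $\lambda^{\chi-2}D_{G,z,\Theta}$ with $\lambda\ne0$ if and only if*

1. *$I(S^4)=1$ and $I(X\#Y)=I(X)I(Y)$;*
2. *$I(S^1\times S^3)\ne0$;*
3. *there is a constant $C$ with $r_k(I)\le C^k$ for all $k\geq1$.*

**Sources of the ideas.** Characterisations by connection ranks come from graph theory [FLS, Sch]. Step 1 of §4 passes from a rank bound to Deligne's fibre functor, a route also taken by Whistler [Wh] for graph parameters. The final surgery argument is in the spirit of Kreck [Kr]. The form of the answer is suggested by the classification of (3+1)-dimensional topological orders [LKW, JF], which we do not use.

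## 2. Normalising the state sum

### 2.1 The evaluation

We write $xm$ for $x\rhd m$, and $d_x,d_m$ for dimensions. Sums over objects run over isomorphism classes of simple objects. For a spherical fusion category, $d_{x^*}=d_x$ and $\dim\mathcal C=\sum_xd_x^2\ne0$ [ENO, Thm. 2.3].

A *module trace* is a cyclic, non-degenerate family of linear maps $\operatorname{tr}_m:\operatorname{End}(m)\to\mathbb C$ such that $\operatorname{tr}_{xm}$ is the partial trace over $x$ followed by $\operatorname{tr}_m$. In particular $d_m\ne0$ for simple $m$.

Consider a string diagram on a closed oriented surface, with edges labelled by objects of $\mathcal D$ and vertices by morphisms. Give each closed edge an identity vertex. A *state* assigns a simple object $m(R)\in\mathcal M$ to each region $R$.

An edge labelled $x$, between regions labelled $n$ and $m$, carries the spaces $\operatorname{Hom}(n,xm)$ and $\operatorname{Hom}(xm,n)$. These are dual under the trace. A vertex defines a multilinear form on the spaces of its edges, by composing and taking the trace. The evaluation of the diagram is
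$$\sum_{\text{states}}\ \prod_R d_{m(R)}^{\,\chi(R)}\cdot(\text{contraction of the vertex forms along the edges}).\tag{2}$$

This is the evaluation of [MMT, §4.2], after cutting into one-vertex discs with the gluing identities given there. It respects the graphical calculus of $\mathcal D$ inside any disc. That construction needs only the module trace, and no indecomposability.

A *trisection diagram* $T$ consists of three cut systems, of colours $1,2,3$, on a genus $g$ surface. The two systems other than the $i$-th must form a Heegaard diagram of $\#_{k_i}S^1\times S^2$. We allow the $k_i$ to differ [MSZ], and call $T$ *balanced* if they agree. We have $\chi(X)=2+g-k_1-k_2-k_3$.

To define $\operatorname{av}(T)$, orient the curves and label those of colour $i$ by simple objects of $\mathcal C_i$. Label the crossings by the canonical isomorphisms commuting different factors of $\mathcal D$. Multiply (2) by the dimensions of the curve labels, and sum over these labels.

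We use two consequences of the graphical calculus [MMT, §4.3].

- A strand may be isotoped across strands of the other colours.
- A strand of colour $i$, with any label, may be slid over a summed curve of colour $i$.

### 2.2 Averaging

Let $\mathcal N$ be a finite semisimple module category over a spherical fusion category $\mathcal C$, with a module trace. Let $F$ be a module endofunctor, with structure maps $s_{x,m}:F(xm)\to xF(m)$.

For $\nu\in\operatorname{Nat}(\mathrm{id},F)=\bigoplus_m\operatorname{Hom}(m,Fm)$, let $L_x\nu$ be $\nu$ surrounded by a circle labelled $x$. Decomposing $x^*n$ into simple objects gives
$$(L_x\nu)_n=\sum_m d_m\sum_\gamma F(\bar\gamma)\circ s_{x,m}^{-1}\circ(x\nu_m)\circ\gamma,\tag{3}$$
where $\gamma,\bar\gamma$ run over trace-dual bases of $\operatorname{Hom}(n,xm)$ and $\operatorname{Hom}(xm,n)$.

Put $P_{\mathcal C}=(\dim\mathcal C)^{-1}\sum_xd_xL_x$. Let $e_m\in\operatorname{Nat}(\mathrm{id},\mathrm{id})$ be the idempotent supported on the simple object $m$. The next lemma is standard; compare [Sc, §5].

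**Lemma 5.** *(a) $P_{\mathcal C}$ is a projection onto the space of module natural transformations.*

*(b) If $\mathcal N$ is indecomposable, then $\dim\mathcal N\neq0$ and*
$$\sum_xd_x\dim\operatorname{Hom}(n,xm)=\frac{\dim\mathcal C}{\dim\mathcal N}\,d_md_n,\qquad P_{\mathcal C}\,e_m=\frac{d_m^2}{\dim\mathcal N}\cdot1.$$

*Proof.* (a) If $\nu$ is a module transformation, the circle can be pulled off it. So $L_x\nu=d_x\nu$ and $P_{\mathcal C}\nu=\nu$. For arbitrary $\nu$, a $\mathcal C$-strand can be moved from one side of $P_{\mathcal C}\nu$ to the other by sliding it over the summed circle. This says that $P_{\mathcal C}\nu$ is a module transformation.

(b) Call the left-hand sum $Q_{nm}$. By (3), $(P_{\mathcal C}e_m)_n=Q_{nm}d_m/(d_n\dim\mathcal C)$. Module endomorphisms of $\mathrm{id}_{\mathcal N}$ are scalars, so $Q_{nm}/d_n$ does not depend on $n$. The matrix $Q$ is symmetric, so $Q_{nm}=\kappa d_nd_m$ for a constant $\kappa$. Finally, $P_{\mathcal C}1=1$ gives $\kappa\dim\mathcal N=\dim\mathcal C$. ∎

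Put $[T]=\operatorname{av}(T)/\dim\mathcal M$. Fix a point $p$ off the curves. Let $\operatorname{av}(T)_m$ be the part of the state sum in which the region of $p$ has label $m$.

**Lemma 6.** *We have $\operatorname{av}(T)_m=d_m^2[T]$ and $[T\#T']=[T][T']$.*

*Proof.* We adapt the sliding argument of [MMT, §4.3]. Define a linear form $\theta$ on $\operatorname{Nat}(\mathrm{id},\mathrm{id})$ by $\theta(e_m)=\operatorname{av}(T)_m$. Add a small circle around $p$, labelled by $x\in\mathcal C_i$. By (2) and (3), this changes $\theta(e_m)$ to $\theta(L_xe_m)$.

Cutting the surface along the curves of colour $i$ gives a sphere with $2g$ holes. Push the new circle across these holes, away from $p$. Each passage over a hole is a handle slide. We end with a small circle that does not enclose $p$, and it contributes $d_x$. Hence $\theta L_x=d_x\theta$.

It follows that $\theta=\theta P_{\mathcal C_1}P_{\mathcal C_2}P_{\mathcal C_3}=\theta P_{\mathcal D}$. Lemma 5(b) gives the first claim.

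A connected sum merges two regions and lowers their total Euler characteristic by 2. Therefore
$$\operatorname{av}(T\#T')=\sum_md_m^{-2}\operatorname{av}(T)_m\operatorname{av}(T')_m=[T][T']\dim\mathcal M.\qquad∎$$

Let $T_i$ be the genus one diagram of $S^4$ in which the curve of colour $i$ meets each of the other two once, and those two are parallel. Put $s_i=[T_i]$.

**Lemma 7.** *Each $s_i$ is non-zero.*

*Proof.* Take $i=3$ and put $\mathcal E=\mathcal C_1\boxtimes\mathcal C_2$. Merge the parallel curves into one strand, labelled by a simple object $x\in\mathcal E$. The functor $x\rhd-$ is a $\mathcal C_3$-module endofunctor of $\mathcal M$.

The diagram now has one vertex and one region, which is a disc. Label the region by $m$ and the third curve by $c$. Comparing (2) with (3), the resulting term is the trace of the diagonal block of $L_c$ on $\operatorname{Hom}(m,xm)$.

Let $\iota:\mathcal M'\to\mathcal M$ be the inclusion of an indecomposable $\mathcal C_3$-module summand. The subspace
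$$\bigoplus_{m\in\mathcal M'}\operatorname{Hom}(m,xm)=\operatorname{Nat}(\iota,x\iota)$$
is invariant under all $L_c$. The trace of a projection is its rank, so Lemmas 6 and 5(a) give
$$s_3\dim\mathcal M'=\sum_{m\in\mathcal M'}\operatorname{av}(T_3)_m=\dim\mathcal C_3\sum_{x\in\mathcal E}d_x\dim\operatorname{Nat}_{\mathcal C_3}(\iota,x\iota).\tag{4}$$

The category $\operatorname{Fun}_{\mathcal C_3}(\mathcal M',\mathcal M)$ is finite semisimple [ENO, Thm. 2.16], and $\mathcal E$ acts on it by composition. The object $\iota$ is simple. Let $\mathcal N$ be the indecomposable $\mathcal E$-module summand containing $\iota$.

Fix a simple object $m_0\in\mathcal M'$ and set $\operatorname{tr}^{\mathcal N}(\nu)=\operatorname{tr}(\nu_{m_0})$. This is cyclic and compatible with partial traces over $\mathcal E$, and $d_\iota=d_{m_0}\ne0$.

Suppose it vanished on $\operatorname{End}(n)$ for some simple $n\in\mathcal N$. By the partial trace property it would vanish on every $\operatorname{End}(xn)$. Since $\iota$ is a summand of some $xn$, it would vanish on $\operatorname{End}(\iota)$, a contradiction. So $\operatorname{tr}^{\mathcal N}$ is non-degenerate and is a module trace.

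By Lemma 5(b), the last sum in (4) equals $d_{m_0}^2\dim\mathcal E/\dim\mathcal N$, which is non-zero. ∎

### 2.3 Proof of Theorem 1(a)

For any trisection diagram $T$ of $X$, define
$$J(X)=[T]\;s_1^{-k_1}s_2^{-k_2}s_3^{-k_3}.\tag{5}$$
This is unchanged by diffeomorphisms, isotopies and handle slides. By Lemma 6 it is also unchanged by connected sum with $T_i$, which raises $k_i$ by one.

Such connected sums make any diagram balanced. By [GK], balanced diagrams of $X$ are related by the preceding moves and by connected sums with $\Sigma_{st}=T_1\#T_2\#T_3$. So $J$ is an invariant.

Puncturing a region lowers its Euler characteristic by one. Hence the punctured diagram $\Sigma_{st}$ with boundary label $m$ evaluates to $\operatorname{av}(\Sigma_{st})_m/d_m=s_1s_2s_3\,d_m$. Thus the stabilising condition holds, with $C_{st}=s_1s_2s_3\neq0$. For a balanced diagram $g=\chi(X)-2+3k$, so
$$\tau(X)=\dim\mathcal M\cdot\xi^{2-\chi(X)}J(X).\tag{6}$$
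This proves Theorem 1(a). ∎

By Lemma 6, $J$ satisfies condition 1 of Theorem 4. The torus with three parallel curves represents $S^1\times S^3$. By Lemma 5(b) its averaged evaluation is
$$\sum_m\sum_{x\in\mathcal D}d_x\dim\operatorname{Hom}(m,xm)=\dim\mathcal D\ne0.$$
So $J$ also satisfies condition 2. We verify condition 3 in §5.

## 3. Surgery on framed loops

A *$k$-marked manifold* $(X;x)$ is a 4-manifold with a base frame and a tuple $x\in(\Pi X)^k$. We consider it up to diffeomorphisms preserving these data. Pushing the base frame around a loop shows that simultaneous conjugation of the markings gives the same marked manifold.

Connected sums are taken at the base frames, with the new base frame in the neck. By van Kampen's theorem, $\Pi(X\#Y)$ is the pushout of $\Pi X$ and $\Pi Y$ identifying the two elements $z$.

Write $U=S^1\times S^3$. Fix a lift $t\in\Pi U$ of a generator of $\pi_1U$, so that $\Pi U=\langle t\rangle\times\langle z\rangle$.

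A *framed circle* is an orientation-preserving embedding $S^1\times D^3\to X$. Its derivative along the core is a loop of frames. We call $z$ times this loop the *class* of the circle. The factor $z$ accounts for the rotation of the tangent vector of $\partial D^2$. With this convention, the class is the element of $\Pi X$ killed by surgery on the circle.

In dimension four, homotopic embedded circles are isotopic, and each circle has two normal framings. By the Smale–Hirsch theorem and general position, framed circles up to isotopy therefore correspond to conjugacy classes in $\Pi X$.

Write $X/w$ for the result of surgery on a circle of class $w$. Then $\Pi(X/w)=\Pi X/\langle\!\langle w\rangle\!\rangle$, so markings pass to $X/w$. For example, $S^4/1=S^2\times S^2$. We use two rules.

**(R1)** The marked manifold $X/w$ depends only on the conjugacy class of $w^{\pm1}$. Surgeries commute with one another and with connected sums.

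Indeed, isotopies can be chosen to avoid the base point, and different circles can be chosen disjoint. Reflecting both factors of $S^1\times D^3$ inverts the class and does not change the surgery.

**(R2)** For $w\in\Pi X$ there is a diffeomorphism $(X\#U)/(tw^{-1})\cong X$ that is the identity on $\Pi X$ and sends $t$ to $w$.

Indeed, the left side is obtained by attaching a 5-dimensional 1-handle and a 2-handle to $X\times[0,1]$. The attaching circle can be chosen to meet the belt sphere once, so the handles cancel.

For $k$-marked manifolds $(X;x)$ and $(Y;y)$ put
$$X*Y=(X\#Y)/(x_1y_1^{-1},\dots,x_ky_k^{-1}).$$
The **connection rank** $r_k(I)$ is the rank of the infinite matrix $\big(I(X*Y)\big)$, with rows and columns indexed by $k$-marked manifolds.

**A symmetric monoidal category.** Let $\mathcal S$ have objects $A^n$ for $n\ge0$. A morphism $A^m\to A^n$ is an $(m+n)$-marked manifold $(X;x;x')$. Composition is
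$$(Y;y;y')\circ(X;x;x')=\big((X\#Y)/(x'_iy_i^{-1})_i\,;\,x;\,y'\big),$$
and the tensor product is connected sum.

The identity of $A$ is $(U;t;t)$ and the symmetry is $(U\#U;t,u;u,t)$. The object $A$ is self-dual, with $\mathrm{ev}=(U;t,t;\emptyset)$ and $\mathrm{coev}=(U;\emptyset;t,t)$.

These data make $\mathcal S$ a rigid symmetric monoidal category. In each axiom, both sides are connected sums of the given manifolds and copies of $U$, surgered along a list of relations. By (R1) the order of the surgeries is immaterial, and the two sides agree once the auxiliary letters are eliminated by (R2). For instance,
$$\mathrm{id}_A\circ(X;\emptyset;x)=((X\#U)/(xt^{-1});\emptyset;t)=(X;\emptyset;x).$$
The same elimination shows that the trace of a composite $A^m\to A^n\to A^m$ is the gluing $X*Y$ along all $m+n$ markings.

For words $w=(w_1,\dots,w_n)$ in $t_1,\dots,t_m,z$, put $[w]=(\#_mU;t;w(t)):A^m\to A^n$. By (R2),
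$$[w]\circ(X;y;x)=(X;y;w(x)).\tag{7}$$
In particular these morphisms compose by substitution. The group axioms therefore make $A$ a cocommutative Hopf algebra in $\mathcal S$:

- the product is $[(t,u)\mapsto tu]$ and the unit is $[\emptyset\mapsto1]$;
- the coproduct is $\Delta=[t\mapsto(t,t)]$ and the counit is $\varepsilon=[t\mapsto\emptyset]$;
- the antipode is $[t\mapsto t^{-1}]$.

The morphism $[\emptyset\mapsto z]$ is a central grouplike element with square $1$.

Put $\Lambda=(U;\emptyset;t):\mathbf 1\to A$. Take three copies of $U$ with letters $u,t,v$ and impose the relation $v=ut$. Eliminating either $v$ or $t$ gives $(U\#U;u;ut)=(U\#U;u;v)$. This says that $\Lambda$ is a left integral. By (7),
$$\varepsilon\circ\Lambda=U,\qquad \Delta\circ\Lambda=\mathrm{coev}.\tag{8}$$

## 4. Proof of Theorem 4

### Necessity

Let $I=\lambda^{\chi-2}D_{G,z,\Theta}$. We have $\operatorname{Str}(X\#Y)=\operatorname{Str}(X)\times\operatorname{Str}(Y)$, and connected sum represents addition in the bordism group. The unique structure on $S^4$ bounds. This gives condition 1.

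Every structure on $U$ extends over $S^1\times D^4$, so $I(U)=\lambda^{-2}|G|\neq0$.

The set $\operatorname{Str}(X*Y)$ consists of the pairs $(\rho,\rho')$ with $\rho(x)=\rho'(y)$, and each such pair extends over the trace of the surgeries. Sort the pairs by this common value in $G^k$. This writes the matrix $I(X*Y)$ as a sum of $|G|^k$ matrices of rank at most one.

### Sufficiency

Assume conditions 1–3.

**Step 1. A fibre functor.** Linearise $\mathcal S$ and extend $I$ linearly. Call a morphism $f$ *negligible* if $I(\operatorname{tr}(gf))=0$ for all $g$ in the opposite direction. Negligible morphisms form a tensor ideal, by taking partial traces. Let $\mathcal T$ be the additive and idempotent completion of the quotient.

By condition 1, $\operatorname{End}_{\mathcal T}(\mathbf 1)=\mathbb C$, and an unmarked manifold $X$ becomes the scalar $I(X)$. The trace pairings in $\mathcal T$ are non-degenerate, and $\dim\operatorname{Hom}(A^m,A^n)=r_{m+n}(I)$.

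Every object $V$ is a summand of a finite sum of powers of $A$. So condition 3 gives a constant $C_V$ with
$$\dim\operatorname{End}(V^{\otimes n})\le C_V^{\,n}.\tag{9}$$

We claim that nilpotent endomorphisms have trace zero. If not, replace a counterexample by its highest power with non-zero trace. This gives $f\in\operatorname{End}(V)$ with $\operatorname{tr}f\neq0$ and $\operatorname{tr}f^j=0$ for all $j\ge2$. For $\pi\in S_n$,
$$\operatorname{tr}(\pi\circ f^{\otimes n})=\prod_{\text{cycles }c\text{ of }\pi}\operatorname{tr}f^{|c|},$$
which is non-zero exactly when $\pi=1$. Pairing with the morphisms $\pi^{-1}f^{\otimes n}$ now shows that the $n!$ permutations are linearly independent in $\operatorname{End}(V^{\otimes n})$. This contradicts (9).

The Jacobson radical of each $\operatorname{End}(V)$ therefore lies in the kernel of the trace pairing, and so vanishes. Hence $\mathcal T$ is semisimple abelian [Ja, Lemma 2]. By (9), the length of $V^{\otimes n}$ is at most $C_V^{\,n}$.

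Deligne's theorem [De, 0.5–0.6] states that a finitely generated rigid symmetric abelian tensor category over $\mathbb C$, with $\operatorname{End}(\mathbf 1)=\mathbb C$ and this growth of lengths, has a super fibre functor. We obtain a symmetric monoidal functor
$$\mathcal F:\mathcal S\to\mathcal T\to\mathrm{sVec}$$
to finite-dimensional super vector spaces, with $\mathcal F(X)=I(X)$ for unmarked $X$.

**Step 2. The gauge group.** The space $H=\mathcal F(A)$ is a finite-dimensional cocommutative Hopf superalgebra. By Kostant's theorem [AEG, §2.3], $H=\mathbb C[G]\ltimes\bigwedge V$ for a finite group $G$ and a space $V$ of odd primitive elements.

Suppose $V\ne0$. The integral $\mathcal F(\Lambda)$ is annihilated by left multiplication by $V$, and $H$ is free over $\bigwedge V$. Hence $\mathcal F(\Lambda)\in(\bigwedge^{top}V)H\subset\ker\varepsilon$. By (8) this contradicts $I(U)\neq0$.

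So $H=\mathbb C[G]$, and $[\emptyset\mapsto z]$ gives a central element $z\in G$ with $z^2=1$. Each $[w]$ is built from this element and the Hopf algebra maps. It therefore acts as the linearised word map $G^m\to G^n$.

An integral of $\mathbb C[G]$ is a multiple of $\sum_gg$. With $c=I(U)/|G|\ne0$, equation (8) gives
$$\mathcal F(\Lambda)=c\sum_gg,\qquad\mathcal F(\mathrm{coev})=c\sum_gg\otimes g,\qquad\mathcal F(\mathrm{ev})(g\otimes h)=c^{-1}\delta_{g,h}.\tag{10}$$

**Step 3. A weight for each structure.** Regard a $k$-marked manifold as a morphism $\mathbf 1\to A^k$. Choose a tuple $x$ generating $\Pi X$, and write
$$\mathcal F(X;x)=\sum_{g\in G^k}\phi(g)\,g.$$
Let $r$ be a word, possibly involving $z$, with $r(x)=1$ in $\Pi X$. Then $(X;x,r(x))=(X;x,1)$, so (7) gives
$$\sum_g\phi(g)\,(g,r(g))=\sum_g\phi(g)\,(g,1).$$
Thus $\phi$ is supported on the tuples $\rho(x)$ with $\rho\in\operatorname{Str}(X)$. Put $\phi_X(\rho)=\phi(\rho(x))$. By (7) again, for every tuple $y$ in $\Pi X$,
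$$\mathcal F(X;y)=\sum_{\rho\in\operatorname{Str}(X)}\phi_X(\rho)\,\rho(y).$$
This shows that $\phi_X$ does not depend on the generating tuple. The empty tuple gives $I(X)=\sum_\rho\phi_X(\rho)$.

The weights satisfy
$$\phi_{X\#Y}(\rho,\rho')=\phi_X(\rho)\phi_Y(\rho'),\qquad \phi_U\equiv c,\qquad \phi_{X/w}(\rho)=c^{-1}\phi_X(\rho)\ \text{ if }\rho(w)=1.\tag{11}$$
The first identity holds because $\mathcal F$ is monoidal. The second follows from (10). The third follows from (10) and the identity $(X/w;x)=(\mathrm{id}\otimes\mathrm{ev})\circ(X;x,w,1)$.

The weights are also invariant under conjugation by $G$. Indeed, simultaneous conjugation gives $(X\#U;x,t)=(X\#U;txt^{-1},t)$. Comparing coefficients yields $c\,\phi_X(\rho)=c\,\phi_X(g\rho g^{-1})$ for all $g\in G$. So $\phi_X(\rho)$ depends only on the manifold with its $(G,z)$-structure.

**Step 4. Bordism invariance.** Choose $\lambda$ with $\lambda^2=c^{-1}$, and put
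$$\Theta(X,\rho)=\lambda^{2-\chi(X)}\phi_X(\rho).$$
By (11), $\Theta$ is multiplicative under connected sum. Adding $U$ lowers $\chi$ by 2, and surgery on a circle raises $\chi$ by 2. So (11) also shows that $\Theta$ takes equal values at the two ends of any structured elementary bordism of index 1 or 2 between connected manifolds. Reading the bordism backwards gives the same for indices 4 and 3.

Consider any structured bordism between connected 4-manifolds. After interior connected sums we may assume it is connected. It then has a handle decomposition, ordered by index, without 0- or 5-handles. All intermediate levels are connected: handles of index at most 3 do not disconnect a level, and 4-handles are 1-handles attached to the other end.

Hence $\Theta$ is a bordism invariant. It is multiplicative on the group $\Omega_4^{G,z}$ and equals $1$ on $S^4$, so it is a character. Therefore $I=\lambda^{\chi-2}D_{G,z,\Theta}$. ∎

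The formula gives $I(U)\,I(S^2\times S^2)=|G|$. Since $\Pi\,\mathbb{CP}^2$ is trivial, it also shows that $I(\mathbb{CP}^2)\ne0$ exactly when $z=1$.

## 5. The rank bound

**Proposition 8.** *For every trisection datum there is a constant $C$ with $r_k(J)\le C^k$ for all $k\ge1$.*

*Proof.* We construct a trisection diagram of $X*Y$ that is cut by a circle into two halves. One half depends only on $(X;x)$ and the other only on $(Y;y)$. The circle meets the curves in just $4k$ points.

Fix a 2-sphere $S$, its equator $E$, and points $p_1,q_1,\dots,p_k,q_k\in E$.

**Step 1. A split handle decomposition.** Choose a handle decomposition of $X$ with one 0-handle, $n_X$ 1-handles, $n'_X$ 3-handles and one 4-handle. Put the base point on the boundary of the union of the 0- and 1-handles, away from the attaching link of the 2-handles. Let $N_X$ be this boundary with a ball around the base point removed, and identify $\partial N_X$ with $S$. Do the same for $Y$.

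Then $X\#Y$ has a handle decomposition with $n_X+n_Y$ 1-handles and $n'_X+n'_Y$ 3-handles. Its 2-handles are attached to $N=N_X\cup_SN_Y$.

A framed arc in $N_X$ from $p_i$ to $q_i$, standard near its ends, gives a path of frames. Closing it by fixed paths of frames in the neck gives an element of $\Pi X$. Every element arises in this way, because $\pi_1N_X\to\pi_1X$ is onto and a twist of the framing multiplies the element by $z$.

Choose disjoint framed arcs $a_i\subset N_X$, missing the attaching link and representing $zx_i$. Similarly choose arcs $b_i\subset N_Y$ from $q_i$ to $p_i$ representing $y_i^{-1}$. The framed circle $\ell_i=a_i\cup b_i$ then has class $x_iy_i^{-1}$.

Surgery on $\ell_i$ replaces its neighbourhood in a collar of $N$ by $D^2\times S^2$. Splitting $S^2$ into two discs exhibits this as the addition of two 2-handles. They are attached along $\ell_i$ and along a 0-framed meridian of $\ell_i$. We place the meridians in $N_X$.

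So $X*Y$ has a handle decomposition with the same numbers of 1- and 3-handles. Its attaching link is $L=L_X\cup L_Y$, for framed tangles $L_X\subset N_X$ and $L_Y\subset N_Y$ chosen independently of each other.

**Step 2. Putting each tangle on a surface.** Take a standard Heegaard surface of $N_X$ with boundary $E$. Call its two sides the $\alpha$-side and the $\beta$-side. Isotope $L_X$ into a collar of this surface and project it generically. Add kinks so that the framing is the surface framing and every component has a self-crossing.

At each crossing, stabilise the surface by adding a small 1-handle to the $\beta$-side, and run the strand nearer the $\alpha$-side over it. The tangle is now embedded in a Heegaard surface $\Sigma_X$, with the surface framing.

Choose cut systems $\alpha_X,\beta_X$ for the two sides, in the interior of $\Sigma_X$, such that $\beta_X$ contains the meridians of the new handles. Each such meridian meets $L_X$ exactly once. For every component $K$ of $L_X$, select one such meridian $\beta_K$ meeting $K$.

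Suppose $K$ meets other curves of $\beta_X$. Take an intersection point adjacent along $K$ to $K\cap\beta_K$. Slide the curve through that point over $\beta_K$, along the connecting subarc of $K$. This removes the point and creates no new intersection with $L_X$. After finitely many slides, each component $K$ meets $\beta_X$ only in the point $K\cap\beta_K$.

All these operations take place in the interior of $\Sigma_X$. Do the same for $Y$.

**Step 3. The trisection diagram.** The surface $\Sigma=\Sigma_X\cup_E\Sigma_Y$ is a Heegaard surface of $N$, with cut systems $\alpha=\alpha_X\cup\alpha_Y$ and $\beta=\beta_X\cup\beta_Y$.

The circle $\ell_i$ meets two $\beta$-curves, $\beta_{a_i}$ and $\beta_{b_i}$. Let $\delta_i$ be the result of sliding $\beta_{b_i}$ over $\beta_{a_i}$ along the subarc of $\ell_i$ through $p_i$. The curve $\delta_i$ misses $L$, and it meets $E$ in two points next to $p_i$.

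Replacing each $\beta_{b_i}$ by $\delta_i$ gives a cut system $\beta'$ of the same handlebody. Each component of $L$ meets exactly one curve of $\beta'$, once, and different components meet different curves.

We now apply [GK, Lemma 14], in the unbalanced form [MSZ, Prop. 4.2]. It says that a handle decomposition whose attaching link is dual in this way to discs of the $\beta$-handlebody determines a trisection. Its handlebodies are the $\alpha$-side, the $\beta$-side, and the $\beta$-side surgered along $L$. Its sectors have ranks
$$n_X+n_Y,\qquad g(\Sigma)-|L|,\qquad n'_X+n'_Y,\tag{12}$$
where $|L|$ is the number of components of $L$.

Since $L$ has the surface framing, a cut system $\gamma$ for the third handlebody consists of $L$ and parallel copies of the curves of $\beta'$ that miss $L$. So $T=(\Sigma;\alpha,\beta,\gamma)$ is a diagram of $X*Y$. Its restrictions to $\Sigma_X$ and $\Sigma_Y$ depend only on the choices made for $(X;x)$ and $(Y;y)$ respectively. Only the $2k$ curves $\ell_i,\delta_i$ meet $E$, and they do so in $4k$ fixed points.

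**Step 4. Cutting the state sum.** In $\operatorname{av}(T)$, fix the following data:

- the labels of the $2k$ curves meeting $E$;
- the region labels along the $4k$ arcs of $E$;
- a basis vector of the edge space at each of the $4k$ points.

The remaining sum is a number computed in $\Sigma_X$ times a number computed in $\Sigma_Y$, times a factor depending only on the fixed data. Here we use that Euler characteristics of regions add under gluing, with a correction of $-1$ for each arc of $E$.

Let $u$ and $v$ be the numbers of simple objects of $\mathcal C_3$ and $\mathcal M$. Let $b$ be the largest dimension of an edge space with simple labels. There are at most $(u^2v^4b^4)^k$ choices of the fixed data, so the matrix of values $\operatorname{av}(T)$ has at most this rank.

Each number in (12) is a term depending on $(X;x)$ plus a term depending on $(Y;y)$. The normalisation in (5) therefore only rescales rows and columns. Hence $r_k(J)\le(u^2v^4b^4)^k$. ∎

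**Proof of Theorem 1(b).** By §2.3 and Proposition 8, $J$ satisfies all three conditions of Theorem 4. Equation (6) and the two observations at the end of §4 give the claims. ∎

## 6. Proof of Theorem 2

We use the symmetry extension principle of [WWW, Ta]: for a finite group $\Gamma$ and $n\ge2$, every class in $H^n(\Gamma;\mathbb C^\times)$ vanishes after pullback along some surjection from a finite group.

Here is a proof. The class comes from $H^n(\Gamma;\mathbb Z/N)$ for some $N$. Write $\Gamma$ as a quotient of a free profinite group. The $n$-th cohomology of that group vanishes, and it is the direct limit of the cohomology of the finite quotients. So the class vanishes in some finite quotient.

**The datum.** We use normalised $\mathbb C^\times$-valued cochains, written additively. Choose a finite group $Q$ and a surjection $q:Q\to G$ with $q^*\omega=d\eta$.

On $Q\times_GQ$, the difference of the two pullbacks of $\eta$ is a 3-cocycle. So we can choose a finite group $K$ and a surjection $(u,v):K\to Q\times_GQ$ with
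$$u^*\eta-v^*\eta=d\kappa.$$
With indices modulo 3, put
$$H=\{(h_1,h_2,h_3)\in K^3: v(h_i)=u(h_{i+1})\text{ for all }i\},\qquad\psi=\sum_i\mathrm{pr}_i^*\kappa.$$
The six terms of $d\psi$ cancel in pairs, so $\psi$ is a 2-cocycle on $H$.

Let $\mathcal C_i=\mathrm{Vec}_K$, with the standard spherical structure. Let $\mathcal M$ be the $\mathrm{Vec}_{K^3}$-module category associated with $(H,\psi)$. Its simple objects are the cosets in $K^3/H$. Its associator is a 2-cocycle $\Psi$ on the action groupoid that restricts to $\psi$ at the base coset. It has a module trace with all $d_m=1$ [Sc, Ex. 3.13].

Each projection $H\to K$ is onto. For example, given $h_1$, take $h_2$ over $(v(h_1),v(h_1))$ and $h_3$ over $(v(h_1),u(h_1))$. So any two factors of $K^3$ act transitively on the cosets, and the datum is an input in the sense of [MMT].

**The state sum.** Let $T$ be a diagram of $X$, with surface $\Sigma$ and handlebodies $V_1,V_2,V_3$. A labelling of the curves of colour $i$ is the same as a homomorphism $\rho_i:\pi_1V_i\to K$.

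By Lemma 6, we may compute $[T]$ by labelling the region of the base point with the base coset. A state with non-zero edge spaces then exists exactly when $\rho=(\rho_1,\rho_2,\rho_3)$ maps $\pi_1\Sigma$ into $H$. In that case the state is unique.

To find its weight, add curves labelled by the unit until all regions are discs. The dual cell decomposition of $\Sigma$ has one square for each crossing. The state labels each square by a commuting square in the action groupoid. The crossing isomorphism $a(bm)\cong(ab)m\cong b(am)$ is the value of $\Psi$ on the two oriented triangles of that square. Hence
$$[T]=\sum_{\rho(\pi_1\Sigma)\subset H}\langle\rho^*\psi,[\Sigma]\rangle.\tag{13}$$
Orientation conventions, here and below, can invert all weights simultaneously. If they do, we start from the inverse class of $\omega$.

**Comparison with $\omega$.** Let $W_i$ be the sector between $V_i$ and $V_{i+1}$. Orient the pieces so that $\partial V_i=\Sigma$ and $\partial W_i=V_{i+1}-V_i$. The free group $\pi_1W_i=\pi_1\partial W_i$ is the pushout of $\pi_1V_i$ and $\pi_1V_{i+1}$ over $\pi_1\Sigma$.

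The condition $\rho(\pi_1\Sigma)\subset H$ therefore says exactly that $v\rho_i$ and $u\rho_{i+1}$ define homomorphisms $\sigma_i:\pi_1W_i\to Q$. Since $qu=qv$, the maps $q\sigma_i$ glue to a homomorphism $f:\pi_1X\to G$.

Conversely, start from $f$. We may choose any lifts $\sigma_i$ of $f$ on the free groups $\pi_1W_i$. We may then choose any lifts $\rho_i$ of $(\sigma_{i-1},\sigma_i)$ on the free groups $\pi_1V_i$. So each $f$ comes from exactly $a^{k_1+k_2+k_3}b^{3g}$ triples, where $a=|\ker q|$ and $b=|\ker(u,v)|$.

Triangulate $X$ compatibly with the trisection. Choose a spanning tree that restricts to spanning trees of $\Sigma$, of each $V_i$ and of each $W_i$. It represents all these homomorphisms by compatible edge labellings. In additive notation, two applications of Stokes' formula give
$$\langle f^*\omega,X\rangle=\sum_i\langle\sigma_i^*\eta,\,V_{i+1}-V_i\rangle=\sum_i\langle\rho_i^*(u^*\eta-v^*\eta),V_i\rangle=\sum_i\langle\rho_i^*\kappa,\Sigma\rangle=\langle\rho^*\psi,\Sigma\rangle.$$

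Thus (13) becomes $[T]=a^{k_1+k_2+k_3}b^{3g}\,\mathrm{DW}_{G,\omega}(X)$. In particular $s_i=ab^3$, and
$$J(X)=b^{3(\chi(X)-2)}\,\mathrm{DW}_{G,\omega}(X).$$
Equation (6) completes the proof. ∎

## 7. Consequences

**Proof of Corollary 3.**

(a) Reutter and Schommer-Pries [RS, §4] construct an oriented super TQFT from any map $B\to BSO(4)$ with $\pi$-finite fibres and any invertible $B$-structured theory. Its partition function is the sum of the invertible theory over all $B$-structures, weighted by homotopy cardinality.

Take the map classifying $(G,z)$-structures, whose fibre is $BG$, and the invertible theory with partition function $\lambda^\chi\Theta$. The resulting partition function is $|G|^{-1}\lambda^{\chi}D_{G,z,\Theta}$. By Theorem 1 this is a non-zero constant multiple of $\tau$.

(b) Theorem 1 gives $\tau(X\#(S^2\times S^2))=\lambda^2\tau(X)$ with $\lambda\ne0$. So $\tau$ is a stable diffeomorphism invariant. By Gompf's theorem [Go], smooth 4-manifolds related by an orientation-preserving homeomorphism are stably diffeomorphic.

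(c) Combine the case $z=1$ of Theorem 1 with Theorem 2. The state sum of $2\mathrm{Vec}_G^\omega$ is identified with Dijkgraaf–Witten theory in [DR]. ∎

**The case $z\ne1$ occurs.** Take $\mathcal C_i=\mathrm{Vec}_{\mathbb Z/2}$ and $\mathcal M=\mathrm{Vec}$, with a 2-cocycle on $(\mathbb Z/2)^3$ making the three generators anticommute. The genus one diagram of $\mathbb{CP}^2$ evaluates to
$$\sum_{a,b,c\in\mathbb Z/2}(-1)^{ab+bc+ca}=0,$$
so $z\neq1$. Fermionic gauge theories therefore cannot be omitted from Theorem 1.
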